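# Asymptotically optimal approximation of 2-edge-connected dominating sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belgi and Nutov gave a randomized $\tilde O(\log^2 n)$-approximation for the minimum 2-edge-connected dominating set. We give a deterministic algorithm with ratio $\ln\Delta+O(\ln\ln\Delta)$, where $\Delta$ is the maximum degree. Unless P = NP, this is optimal up to the constant in the second-order term. We obtain the same ratio for the 2-vertex-connected version, for which the best known ratio was $\tilde O(\log^4 n)$. We also give an $O(\log n)$-approximation for the 2-edge-connected version with arbitrary vertex weights.

## 1. Introduction

Let $G=(V,E)$ be a simple graph with $n$ vertices and maximum degree $\Delta$. We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$, and $N[X]=\bigcup_{v\in X}N[v]$. A set $S$ is *dominating* if $N[S]=V$. We study two problems.

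- **2-ECDS:** find a smallest dominating set $S$ such that $G[S]$ is 2-edge-connected.
- **2-CDS:** find a smallest dominating set $S$ such that $G[S]$ is 2-connected.

Feasible sets have at least three vertices. If single vertices are also to be allowed, one compares our output with the best vertex that dominates $G$ by itself, if there is one.

We assume that the instance is feasible. This can be tested by checking whether some nontrivial 2-edge-connected component, respectively some 2-connected block, is dominating. In particular, $G$ is connected and contains a cycle. We denote an optimal solution by $S^*$ and its value by $\mathrm{opt}$.

### Previous results

Belgi and Nutov [2] gave an algorithm for 2-ECDS with expected ratio $O(\sigma\log n)$, where $\sigma$ is the stretch of a probabilistic embedding into spanning trees. With the bound $\sigma=O(\log n\log\log n)$ of Abraham and Neiman [1], the ratio is $O(\log^2 n\log\log n)$. Nutov [14] later obtained expected ratio $O(\sigma\log^3 n)$ for 2-CDS. To our knowledge these are the best published ratios, and both are for unit weights only.

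Logarithmic ratios are known when every vertex outside $S$ must have two neighbors in $S$; see, for example, [15]. That is a different problem, which can be infeasible when ours is feasible.

A stronger benchmark for 2-ECDS is implicit in the graph theory literature. Extending work of Duchet and Meyniel [7], Li, Wu and Yang [11] showed that a 2-edge-connected graph with domination number $\gamma\ge2$ has a 2-edge-connected dominating set of size at most $5\gamma-4$. Short-path augmentation of this kind already gives ratio $O(\log\Delta)$. Applied to the connected dominating set of Guha and Khuller [9], it gives $3\ln\Delta+O(1)$; see the remark in Section 3. We have not seen this consequence stated, but we regard it as essentially known, and we improve on it as well.

### New results

For a vector $x$ write $x(X)=\sum_{v\in X}x_v$. The *fractional domination number* is
$$\tau=\min\{x(V): x\ge0,\ x(N[t])\ge1\text{ for all }t\in V\}.$$
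Clearly $1\le\tau\le\mathrm{opt}\le n$. Summing the constraints gives $n\le(\Delta+1)\tau$. Throughout, $L$ is any integer satisfying
$$L\ge 2+\ln(n/\tau).$$
In particular, one may take $L=2+\lceil\ln(\Delta+1)\rceil$.

**Theorem 1.** A deterministic polynomial-time algorithm finds a 2-edge-connected dominating set of size at most
$$(L+18\ln L+18)\,\tau .$$
Hence 2-ECDS admits ratio $\ln\Delta+O(\ln\ln\Delta)$, which is at most $(1+o(1))\ln n$.

**Theorem 2.** A deterministic polynomial-time algorithm finds a 2-connected dominating set of size at most
$$(L+12\ln L+12)\,\tau+4\,\mathrm{opt}.$$
Hence 2-CDS also admits ratio $\ln\Delta+O(\ln\ln\Delta)$.

**Theorem 3.** For arbitrary nonnegative vertex weights, minimum-weight 2-ECDS admits a polynomial-time $O(\log n)$-approximation.

Matching lower bounds follow from known hardness results by a simple reduction.

**Proposition 4.** Unless P = NP, the following hold for both 2-ECDS and 2-CDS.

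1. For every fixed $\varepsilon>0$, no polynomial-time algorithm has ratio $(1-\varepsilon)\ln n$.
2. There is a constant $c$ such that, for every sufficiently large fixed $\Delta$, no polynomial-time algorithm has ratio $\ln\Delta-c\ln\ln\Delta$ on graphs of maximum degree at most $\Delta$.

Thus the approximation threshold of both unweighted problems is $\ln\Delta\pm O(\ln\ln\Delta)$, and Theorem 3 is optimal up to a constant factor.

### The idea

If one first chooses a dominating set and then repairs its connectivity, each of its roughly $\tau\ln\Delta$ vertices may need a separate repair. This multiplies the leading term by a constant.

We instead begin with a set $C$ of only $O(\tau\ln L)$ *anchors*. We choose it so that the vertices with two neighbors in $C$ fractionally dominate $V\setminus N[C]$ with total weight barely above $\tau$. Greedy set cover is then restricted to those vertices. Only the anchors need to be connected, and this costs a lower-order term.

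Caro and Yuster [3] showed a related phenomenon for extremal bounds in terms of the minimum degree: there too, 2-connectivity costs only a lower-order term.

## 2. The anchoring lemma

We use the following form of the standard greedy analysis (cf. [5, 12]).

**Lemma 5.** Let $a,b>0$ and $M\ge ab$. Suppose that $M\ge\Phi_0\ge\dots\ge\Phi_k\ge0$ and that $\Phi_{i-1}-\Phi_i\ge\max\{b,\Phi_{i-1}/a\}$ for all $i$. Then
$$k\le a\Bigl(1+\ln\frac{M}{ab}\Bigr).$$

*Proof.* The function $g(s)=\min\{1/b,\,a/s\}$ is nonincreasing. Its integral over $[\Phi_i,\Phi_{i-1}]$ is therefore at least $(\Phi_{i-1}-\Phi_i)\,g(\Phi_{i-1})\ge1$. Hence $k\le\int_0^M g(s)\,ds=a+a\ln(M/(ab))$. ∎

Call a vertex $c$ *maximal* if there is no vertex $u$ with $N[c]\subsetneq N[u]$. For every vertex $t$ there is a maximal vertex $c$ with $N[t]\subseteq N[c]$.

**Lemma 6 (anchoring).** In deterministic polynomial time one can find disjoint sets $C,D\subseteq V$ such that:

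1. $C\cup D$ is dominating;
2. every vertex of $D$ has at least two neighbors in $C$;
3. every vertex of $C$ is maximal;
4. $|C|\le2\tau(1+\ln L)$ and $|D|\le\tau L$.

*Proof.* Compute an optimal fractional dominating set $x$ by linear programming. For the current set $C$ define
$$d(v)=\max\{0,\,2-|N[v]\cap C|\},\qquad B=\{v:d(v)>0\},\qquad U=V\setminus N[C],$$
$$\mu=x(B),\qquad \theta=\max\{\mu/\tau,\ 1/L\}.$$

**Phase 1.** Start with $C=\emptyset$. While some $t\in U$ satisfies
$$x(N[t]\cap B)\ge\theta, \tag{1}$$
add to $C$ a maximal vertex $c$ with $N[t]\subseteq N[c]$, and update $d,B,U,\mu,\theta$.

To count the iterations, consider the potential
$$\Phi=\sum_{v\in V}x_v\,d(v).$$
Initially $\Phi=2\tau$, and at all times $0\le\Phi\le2\mu$.

The vertex $c$ added in an iteration is not already in $C$, because $t\in N[c]$ and $t\notin N[C]$. Every $v\in N[t]\cap B$ lies in $N[c]$, so $d(v)$ drops by one. No value of $d$ increases. By (1), the potential drops by at least
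$$\theta\ge\max\{\Phi/(2\tau),\ 1/L\}.$$
Lemma 5 with $a=M=2\tau$ and $b=1/L$ gives $|C|\le2\tau(1+\ln L)$.

**Phase 2.** From now on $C,B,U,\mu,\theta$ have their final values. If $U=\emptyset$, take $D=\emptyset$. Otherwise (1) fails for every $t\in U$. Since $x(N[t])\ge1$, this means that
$$x(N[t]\setminus B)>1-\theta\qquad\text{for all }t\in U. \tag{2}$$
If $\mu=\tau$, both sides of (2) would be zero. So $\mu<\tau$, and since $L\ge2$ we have $\theta<1$.

Define $y_v=x_v/(1-\theta)$ for $v\notin B$, and $y_v=0$ for $v\in B$. By (2), $y(N[t])\ge1$ for all $t\in U$. The total weight of $y$ is
$$y(V)=\frac{\tau-\mu}{1-\theta}.$$
This equals $\tau$ if $\theta=\mu/\tau$, and it is at most $\tau L/(L-1)$ if $\theta=1/L$. In both cases
$$y(V)\le z:=\frac{\tau L}{L-1}.$$

For every nonempty $W\subseteq U$,
$$\sum_{v\notin B}y_v\,|N[v]\cap W|=\sum_{t\in W}y(N[t])\ge|W|.$$
Hence some $v\notin B$ dominates at least $|W|/z$ vertices of $W$, and in particular at least one.

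Build $D$ greedily: while part of $U$ is undominated, add a vertex of $V\setminus B$ that dominates the largest number of undominated vertices of $U$. Apply Lemma 5 to the number of undominated vertices, with $a=z$, $b=\tau/z\le1$ and $M=n$. This gives
$$|D|\le z\,(1+\ln(n/\tau))\le z(L-1)=\tau L .$$

Each $v\in D$ dominates a vertex of $U=V\setminus N[C]$, so $v\notin C$. Since also $v\notin B$, it has two neighbors in $C$. Finally, $C$ dominates $V\setminus U$ and $D$ dominates $U$. ∎

Properties 1 and 2 imply $C\ne\emptyset$. If $C=\{c\}$, then $D=\emptyset$, so $c$ is adjacent to all other vertices. Since $G$ contains a cycle, $G-c$ has an edge $uv$. The triangle $\{c,u,v\}$ is then optimal for both problems and satisfies the bounds of Theorems 1 and 2. In Sections 3 and 4 we therefore assume $|C|\ge2$.

## 3. Edge-connectivity: proof of Theorem 1

We connect the anchors by short paths, in the spirit of [7, 11]. The number of paths will depend only on $|C|$.

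**Lemma 7.** Every bridge of $G$ has an end of degree one.

*Proof.* Let $uv$ be a bridge. Since $G[S^*]$ is 2-edge-connected, $S^*$ lies in one component of $G-uv$, say that of $u$. The only vertex of the other component that $S^*$ can dominate is $v$. So that component is $\{v\}$. ∎

**Lemma 8.** Let $X,Y$ be disjoint nonempty sets whose union is dominating. Let $G'$ be either $G$, or $G$ with one edge between $X$ and $Y$ deleted. If $G'$ is connected, then it contains an $X$–$Y$ path with at most three edges and no internal vertex in $X\cup Y$.

*Proof.* Put $\pi(v)=v$ for $v\in X\cup Y$. For every other vertex $v$, let $\pi(v)$ be a neighbor of $v$ in $X\cup Y$; the edge $v\pi(v)$ belongs to $G'$. Since $G'$ is connected, it has an edge $ab$ with $\pi(a)\in X$ and $\pi(b)\in Y$. The sequence $\pi(a),a,b,\pi(b)$, with repeated vertices suppressed, is the required path. ∎

*Proof of Theorem 1.* Take $C,D$ from Lemma 6. Let $H$ be the graph on $C\cup D$ that contains, for each $v\in D$, two edges of $G$ from $v$ to $C$. Let $p\le|C|$ be the number of components of $H$.

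The graph $H$ arises from a multigraph on $C$ by subdividing every edge once. That multigraph has $p$ components, and hence at most $|C|-p$ bridges. So $H$ has at most $2(|C|-p)$ bridges.

*Step 1: make $H$ connected.* While $H$ is disconnected, let $X$ be the vertex set of one component and let $Y=V(H)\setminus X$. Add the path given by Lemma 8 with $G'=G$.

This step adds $p-1$ paths, with at most $2(p-1)$ new vertices and $3(p-1)$ new edges in total. An edge that lay on a cycle still does. So the number of bridges is now at most
$$2(|C|-p)+3(p-1)\le3(|C|-1).$$

*Step 2: eliminate the bridges.* Every vertex of $H$ has degree at least two in $G$. This is clear for the vertices of $D$ and for internal vertices of added paths, including the paths added below. It holds for the vertices of $C$ because, in a connected graph with at least three vertices, a vertex of degree one is not maximal. By Lemma 7, no edge of $H$ is a bridge of $G$.

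While $H$ has a bridge $e$, let $X,Y$ be the vertex sets of the two components of $H-e$. Add the path given by Lemma 8 with $G'=G-e$. This path and $e$ lie on a common cycle of the new graph. So $e$ is no longer a bridge, and no new bridge appears. Step 2 therefore adds at most $3(|C|-1)$ paths, with at most $6(|C|-1)$ new vertices.

The final graph $H$ is connected and bridgeless, and $S=V(H)$ contains the dominating set $C\cup D$. Thus $S$ is feasible, and
$$|S|\le|D|+|C|+8(|C|-1)\le\tau L+18\tau(1+\ln L).\qquad∎$$

**Remark.** Step 2 can also be applied to a spanning tree of any connected dominating set, after discarding the vertices of degree one in $G$. It at most triples the size. Together with [9], this gives the benchmark $3\ln\Delta+O(1)$ mentioned in the introduction.

## 4. Vertex-connectivity: proof of Theorem 2

For vertex-connectivity, attaching an arbitrary vertex to a feasible solution may require a long path. Maximal vertices, however, can always be attached by a short one.

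**Lemma 9.** Let $H$ be a 2-connected subgraph of $G$ whose vertex set $S$ is dominating, and let $c\notin S$ be maximal. Then $G$ has a path through $c$ with at most three edges, two distinct ends in $S$, and no internal vertex in $S$.

*Proof.* If $c$ has two neighbors in $S$, we are done. Otherwise let $h$ be its unique neighbor in $S$.

The vertex $h$ has a neighbor in $S$, and that neighbor is not in $N[c]$. So $N[c]\ne N[h]$. Since $c$ is maximal, it follows that there is a vertex $t\in N[c]\setminus N[h]$.

We have $t\notin\{c,h\}$. Thus $t$ is a neighbor of $c$ other than $h$, and so $t\notin S$. Let $h'$ be a neighbor of $t$ in $S$. Then $h'\ne h$, because $t\notin N[h]$. The path $h,c,t,h'$ is as required. ∎

We use the following result.

> **Theorem A** (Fleischer, Jain and Williamson [8]). Given a graph with nonnegative edge costs and requirements $r(u,v)\in\{0,1,2\}$, consider the problem of finding a cheapest subgraph with $r(u,v)$ internally vertex-disjoint paths between every pair $u,v$. This problem has a deterministic polynomial-time 2-approximation.

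*Proof of Theorem 2.* Take $C,D$ from Lemma 6. We first show that some 2-connected subgraph of $G$ contains $C$ and has at most $2\,\mathrm{opt}+3|C|$ edges.

Take an open ear decomposition of $G[S^*]$ and omit the ears that consist of a single edge. An ear with $j\ge1$ new vertices has $j+1\le2j$ edges. So we obtain a 2-connected graph on $S^*$ with at most $2\,\mathrm{opt}$ edges. For each vertex of $C$ that is not yet in this graph, add the path given by Lemma 9. Each addition preserves 2-connectivity and domination, and uses at most three edges. This proves the claim.

The algorithm applies Theorem A with unit costs, with requirement 2 for all pairs in $C$, and with requirement 0 for all other pairs. By the claim, it obtains a subgraph $F$ with
$$|E(F)|\le4\,\mathrm{opt}+6|C|$$
in which every two vertices of $C$ lie on a common cycle.

Fix distinct $a,b\in C$, and let $K$ be the block of $F$ containing a cycle through them. We claim that $C\subseteq V(K)$. Suppose that $c\in C\setminus V(K)$. Two distinct blocks share at most one vertex, so the blocks containing $\{a,b\}$, $\{b,c\}$ and $\{c,a\}$ are distinct. They then form a cycle in the vertex–block incidence graph of $F$. This is impossible, since that graph is a forest.

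The block $K$ is 2-connected, so $|V(K)|\le|E(K)|\le|E(F)|$. Output $S=V(K)\cup D$. This set contains $C\cup D$, so it is dominating. Every vertex of $D$ has two neighbors in $C\subseteq V(K)$, so $G[S]$ is 2-connected. Finally,
$$|S|\le|D|+6|C|+4\,\mathrm{opt}\le\tau L+12\tau(1+\ln L)+4\,\mathrm{opt}.\qquad∎$$

The papers [2, 14] also consider minimizing the number of edges of the dominating subgraph. That objective agrees with the number of vertices up to a factor of 2, so Theorems 1 and 2 give ratio $O(\log\Delta)$ for it too.

## 5. Vertex weights: proof of Theorem 3

Let $w:V\to\mathbb Q_{\ge0}$. In this section $S^*$ is a minimum-weight 2-edge-connected dominating set and $\mathrm{opt}=w(S^*)$. Put $H_n=1+\frac12+\dots+\frac1n$.

We first buy a dominating set $D$ together with two neighbors of each of its vertices. We then show that, once these vertices are free, $D$ can be 2-edge-connected at cost at most $\mathrm{opt}$. The logarithmic losses of the two stages therefore add, rather than multiply.

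**Lemma 10.** In polynomial time one can find sets $D\subseteq Z\subseteq V$ such that $D$ is dominating, every vertex of $D$ has two neighbors in $Z$, and $w(Z)\le5H_n\,\mathrm{opt}$.

*Proof.* Every vertex of $G$, including every vertex of $S^*$, has a neighbor in $S^*$. Hence greedy weighted set cover [5], applied to the open neighborhoods, finds a set $P$ with $w(P)\le H_n\,\mathrm{opt}$ in which every vertex $v$ has a neighbor. Fix one such neighbor $p(v)\in P$ for each $v$.

To obtain second neighbors we use a minimum-density greedy algorithm, in the style of [10]. For $u\in V$ let
$$Q_u=\{v\in N(u):p(v)\ne u\}.$$
A *star* is a pair $(u,X)$ with $\emptyset\ne X\subseteq Q_u$. It has *cost* $w(u)+w(X)$ and it *covers* $N[X]$.

Each $v\in S^*$ has at least two neighbors in $S^*$, so it has one, $q(v)$, that differs from $p(v)$. Grouping the vertices $v\in S^*$ by the value of $q(v)$ gives a family of stars that covers $V$ and has total cost at most $2\,\mathrm{opt}$.

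Let $W\neq\emptyset$ be the set of currently uncovered vertices. The *density* of a star that covers part of $W$ is its cost divided by $|N[X]\cap W|$. By the previous paragraph, the minimum density $\rho$ is at most $2\,\mathrm{opt}/|W|$.

*Claim: a star of density at most $2\rho$ can be found in polynomial time.*

For each $u$, build a sequence of vertices of $Q_u$ as follows. The *price* of $v$ is $w(v)$ divided by the number of vertices of $W$ that $v$ dominates and the earlier vertices of the sequence do not. Repeatedly append a vertex of minimum price, as long as some vertex of $Q_u$ dominates a new vertex of $W$. Return the star of least density among all pairs $(u,X)$ in which $X$ is a nonempty prefix of the sequence for $u$.

To analyze this, let $(u,X^*)$ have density $\rho$, and put $k^*=|N[X^*]\cap W|$. Then
$$\rho k^*=w(u)+w(X^*).$$
By averaging, some vertex of $X^*$ has initial price at most $w(X^*)/k^*\le\rho$. So the longest prefix $X$ of the sequence for $u$ in which all prices paid are at most $\rho$ is nonempty. Put $k=|N[X]\cap W|\geq 1$. Then $w(X)\le\rho k$.

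By the choice of $X$, every $v\in Q_u$ satisfies
$$\rho\,\bigl|(N[v]\cap W)\setminus N[X]\bigr|\le w(v).$$
Summing over $v\in X^*$ gives $\rho(k^*-k)\le w(X^*)$. Hence $w(u)=\rho k^*-w(X^*)\le\rho k$. So $(u,X)$ has cost at most $2\rho k$, which proves the claim.

Starting from $W=V$, repeatedly choose a star as in the claim until all vertices are covered. Divide the cost of each star equally among the vertices it newly covers. A vertex covered while $|W|$ vertices are uncovered is charged at most $4\,\mathrm{opt}/|W|$. So the total cost is at most $4H_n\,\mathrm{opt}$.

Let $D$ be the union of the sets $X$ of the chosen stars $(u,X)$, let $A$ be the set of their centers $u$, and let $Z=P\cup A\cup D$. Then $D$ is dominating and $w(Z)\le5H_n\,\mathrm{opt}$. If $(u,X)$ is a chosen star and $v\in X$, then $u$ and $p(v)$ are two distinct neighbors of $v$ in $Z$. ∎

**Lemma 11.** There is a set $S'$ with $S^*\cup D\subseteq S'\subseteq S^*\cup Z$ such that $G[S']$ is 2-edge-connected.

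*Proof.* Start with $S'=S^*$, and suppose that some $v\in D$ is not in $S'$. Since $S'$ is dominating, $v$ has a neighbor $h\in S'$. By Lemma 10, $v$ also has a neighbor $u\in Z$ with $u\ne h$.

If $u\in S'$, add $v$ to $S'$. Otherwise $u$ has a neighbor $h'\in S'$, possibly equal to $h$, and we add both $v$ and $u$. In either case we attach an ear: the path $h,v,u$, or the path or cycle $h,v,u,h'$. This preserves 2-edge-connectivity. Repeat until $D\subseteq S'$. ∎

We use the following result.

> **Theorem B** (Nutov [13]). Given a graph with nonnegative vertex weights and requirements $r(u,v)$ on pairs from a terminal set $T$, consider the problem of finding a minimum-weight subgraph that contains $T$ and has $r(u,v)$ edge-disjoint paths between every pair $u,v\in T$. This problem admits a polynomial-time approximation with ratio $O(r_{\max}\log|T|)$, where $r_{\max}$ is the largest requirement.

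*Proof of Theorem 3.* Compute $D$ and $Z$ by Lemma 10. Let $w'$ be zero on $Z$ and equal to $w$ elsewhere.

For each edge $ab\in E$, apply Theorem B with weights $w'$, terminal set $D\cup\{a,b\}$, and all requirements equal to 2. Skip the infeasible instances. Delete all bridges from the returned subgraph. The terminals remain in one component, and this component is 2-edge-connected. It contains $D$, so its vertex set is dominating. It has at least two vertices, and hence at least three, since $G$ is simple. Output the lightest vertex set obtained in this way.

Suppose that $ab$ is an edge of $G[S^*]$. By Lemma 11, the corresponding instance has a solution of $w'$-weight at most $w(S^*)=\mathrm{opt}$. Hence the output has $w$-weight at most
$$w(Z)+O(\log n)\,\mathrm{opt}=O(\log n)\,\mathrm{opt}.\qquad∎$$

## 6. Lower bounds: proof of Proposition 4

We use two known results.

- **Dinur and Steurer [6].** For every $\alpha>0$, it is NP-hard to approximate Set Cover within $(1-\alpha)\ln N$, where $N$ is the size of the instance.
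- **Chlebík and Chlebíková [4].** There is a constant $c_0>0$ such that, for every sufficiently large $b$, it is NP-hard to approximate Dominating Set within $\ln b-c_0\ln\ln b$ on graphs of maximum degree at most $b$.

Consider a Set Cover instance with elements $R$, sets $\mathcal F$ and optimum $s$. Partition $\mathcal F$ into $q\ge2$ groups. Construct $G$ from the bipartite incidence graph on $R\cup\mathcal F$ as follows. For each group add two *hubs*, both adjacent to all sets of that group. Then add a cycle through all $2q$ hubs.

The hubs together with any set cover form a 2-connected dominating set of $G$. Conversely, any dominating set of $G$ yields a set cover that is no larger: discard the hubs, and replace each element by a set containing it. So for both problems
$$s\le\mathrm{opt}\le s+2q,$$
and ratio $r$ on $G$ gives ratio $r(1+2q/s)$ for the Set Cover instance.

*Part 1.* Take $q=2$, so that $n=|R|+|\mathcal F|+4\le N+4$. Instances with $s\le8/\varepsilon$ can be solved by enumeration. On the remaining instances, ratio $(1-\varepsilon)\ln n$ would give Set Cover ratio at most
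$$(1-\varepsilon)(1+\varepsilon/2)\ln(N+4).$$
For large $N$ this is at most $(1-\varepsilon/2)\ln N$, contradicting [6].

*Part 2.* Let $b=\lfloor\Delta/\ln\Delta\rfloor$. Take a graph with $m$ vertices and maximum degree at most $b$, and let $\mathcal F$ be the family of its $m$ closed neighborhoods. Then $s$ is its domination number, and $s\ge m/(b+1)$. We may assume $m\ge\Delta$, since smaller instances have constant size.

Use $q=\lceil m/(\Delta-2)\rceil\ge2$ groups, each of size at most $\Delta-2$. The hubs have degree at most $\Delta$. All other vertices have degree at most $b+3$, which is at most $\Delta$ for large $\Delta$. Moreover,
$$\frac qs\le\frac{2(b+1)}{\Delta-2}=O\Bigl(\frac1{\ln\Delta}\Bigr).$$
So ratio $r=\ln\Delta-(c_0+2)\ln\ln\Delta$ on $G$ would give ratio $r+O(1)$ for Dominating Set. Since $\ln b\ge\ln\Delta-\ln\ln\Delta-1$ and $b\le\Delta$, we have $r+O(1)\le\ln b-c_0\ln\ln b$ for large $\Delta$. This contradicts [4]. ∎
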